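\documentclass[a4paper,11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fh}{\mathfrak h}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cY}{\mathcal Y}
\newcommand{\bO}{\mathbf O}
\newcommand{\Ex}{\mathrm{Ex}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ad}{\operatorname{Ad}}
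\newcommand{\Dim}{\operatorname{Dim}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Ind}{{}^u\mathrm{Ind}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}

\title{{\sf Edge-of-wedge embeddings of derived functor modules\\
for all classical groups}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Matumoto asked when the Dolbeault cohomology of the canonical bundle on
an open orbit in a flag variety embeds into a degenerate principal
series on the closed orbit. For any real reductive group, we prove that
such an embedding is unique up to a scalar, and we find three necessary
conditions for it. They are sufficient under a hypothesis on nilpotent
orbits of codimension one. For classical groups, they guarantee an
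embedding with no further hypothesis. For $\Sp(2n,\R)$ and $\SO(p,q)$,
and every parabolic subgroup, the answer is a parity rule for signed
Young diagrams.
\end{abstract}

\section*{\S\,\,0.\quad Introduction}

Let $G$ be a linear real reductive group with connected complexification
$G_\C$. Fix a maximal compact subgroup $K$, with Cartan involution
$\theta$ and complexified Cartan decomposition $\fg=\fk\oplus\fs$. Let
$P=MN$ be a parabolic subgroup with $\theta M=M$, and put $X=G_\C/P_\C$.
The canonical bundle $\omega_X$ comes from the character
$\xi=\det\Ad|_{\fn}$. We write $\Ind$ for the $K$-finite part of
unnormalized induction. We consider open $G$-orbits $\cO\subset X$ of the
following kind.

\medskip
{\bf Assumption A}\quad $\cO$ contains a $\theta$-stable parabolic
subalgebra $\fq$.
\medskip

Let $\fu$ be the nilradical of $\fq$. The $K$-finite part $\cA_\cO$ of
$H^{\dim\fu\cap\fk}(\cO,\omega_X)$ is an irreducible derived functor
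module ([Wong 1993]). When $\cO$ is a bounded symmetric domain with
Shilov boundary $G/P$, boundary values embed $\cA_\cO$ into a degenerate
principal series. [Matumoto 2003] asks for the general case.

\medskip
{\bf Problem B}\quad When is $\cA_\cO$ a submodule of
$\Ind_P^G(\xi\otimes\chi)$ for some character $\chi$ of $\pi_0(P)$?
\medskip

That paper solves the problem for complex groups, $\GL(n,\R)$,
$\GL(n,\mathbb H)$ and $\mathrm U(m,n)$. The closest later work that we
know is [Matumoto-Trapa 2007], which treats $\mathrm U(m,n)$, $\Sp(p,q)$
and $\SO^*(2n)$. For commutative $N$, the answer can be read from
[Sahi 1995] and [Zhang 1995]. In particular, it is known to be negative
for most open orbits when $P$ is the Siegel parabolic subgroup of
$\Sp(2n,\R)$ and $n$ is odd. We know of no earlier answer for general $P$
in $\Sp(2n,\R)$ or $\SO(p,q)$.

Problem B depends only on the Lie algebras (see 1.1), so we take $G_\C$
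semisimple and simply connected. Call an algebraic character $\nu$ of
$P_\C$ {\it real} if $\nu(P)\subset\R^\times$. Every $\chi$ has the form
$\sgn\nu$ with $\nu$ real. Put
\[
 I(\nu)=\Ind_P^G(\xi\otimes\sgn\nu).
\]
We regard $\nu$ also as a character of the parabolic subgroup $Q$ with
Lie algebra $\fq$. Let $\bO$ be the Richardson orbit of $\fq$. In 1.2 we
define an involution $\tau$ of the dense $G_\C$-orbit in $T^*X$. It is a
limit of the passage to the opposite parabolic subalgebra, and it is
trivial whenever the moment map $T^*X\to\overline\bO$ is birational. Our
three conditions are as follows.

\begin{itemize}
\item[(a)] $\fu\cap\fs$ meets $\bO$. We then call $\cO$ {\it good}, choose
$e\in\fu\cap\fs\cap\bO$, and let $H$ be its stabilizer in $K_\C\cap Q$.
\item[(b)] $\tau=1$.
\item[(c)] The character $\nu\cdot\det\Ad|_{\fu\cap\fk}$ is trivial on $H$.
\end{itemize}

Condition (a) is Matumoto's condition on the Gelfand-Kirillov dimension.
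In 1.5 we define a hypothesis (T). It concerns only the $K_\C$-orbits of
codimension one in the closure of $K_\C e$.

\medskip
{\bf Theorem C}\quad (Theorems 1.4.1 and 1.5.1)
{\it For any $G$, the space $\Hom_{\fg,K}(\cA_\cO,I(\nu))$ has dimension
at most one. If it is non-zero, then {\rm (a)}, {\rm (b)} and {\rm (c)}
hold. The converse is true under {\rm (T)}.}
\medskip

Corollary 1.5.2 derives from this a version, for general $G$, of
Matumoto's description of the socle for $\mathrm U(m,n)$. Hypothesis (T)
often fails for $\Sp(2n,\R)$ and $\SO(p,q)$, but Problem B can still be
solved for these groups.

\medskip
{\bf Theorem D}\quad (Corollary 3.3.2)
{\it Suppose that all simple factors of $\fg$ are of classical type. Then
Problem B has an affirmative answer if and only if {\rm (a)} and {\rm (b)}
hold and {\rm (c)} holds for some real $\nu$.}
\medskip

Let $G$ be $\Sp(2n,\R)$ or $\SO(p,q)$. Then $P$ is the stabilizer of an
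isotropic flag $F_1\subset\cdots\subset F_r$. Put
$k_i=\dim F_i/F_{i-1}$ and $m=\dim F_r^\perp/F_r$. In the orthogonal case
with $m=0$ and $k_r=1$, we omit $F_r$; this does not change the Lie
algebra of $P$. Put
\[
 n_j=\#\{i\mid k_i\geqslant j,\ k_i-m\text{ is odd}\}.
\]
Suppose $\cO$ is good. Call $j$ {\it mixed} if the $j$-th row of the
signed Young diagram of $e$ has the same length as a row of the opposite
sign.

\medskip
{\bf Theorem E}\quad (Theorem 3.3.1)
{\it For these groups, Problem B has an affirmative answer if and only if
$\cO$ is good and the following two conditions hold.
\begin{itemize}
\item[{\rm (b$'$)}] Let $k-m$ be odd, with $k<m$ in the symplectic case and
$k>m$ in the orthogonal case. Then $k$ occurs an even number of times among
$k_1,\dots,k_r$.
\item[{\rm (c$'$)}] In the symplectic case, $n_j$ is even for every mixed
$j>m$. In the orthogonal case, the $n_j$ for mixed $j\leqslant m$ all have
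the same parity.
\end{itemize}}

{\it Example 1.}\quad Let $G=\Sp(2n,\R)$, $r=1$ and $k=k_1$. If $k$ is
even, the embedding exists for every good orbit. If $k$ is odd and $k<m$,
it never exists. If $k$ is odd and $k>m$, it exists exactly for the good
orbits whose rows of length $2$ all have the same sign. For $m=0$ this is
the known result for the Siegel parabolic subgroup.

{\it Example 2.}\quad Let $G=\SO(p,q)$, $r=1$ and $k=k_1$. If $k-m$ is
even, the embedding exists for every good orbit. If $k-m$ is odd and
$k>m$, it never exists. If $k-m$ is odd and $k<m$, a good orbit fails
exactly when both signs occur among the rows of length $3$ and also among
the rows of length $1$.

\medskip
To prove Theorem C, we construct the homomorphism microlocally at $e$ and
show that it has no poles in codimension one. Microlocalizing on an open
orbit and extending across its boundary is an established method; see
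[Losev-Yu 2023], where the boundary of the complex orbit is mostly assumed
to have codimension at least four. Our treatment of the divisors was
suggested by the Fourier transform theorem of [Gyoja 1991]. The family in
1.2 is a Poisson deformation of the kind studied in [Namikawa 2010]. To
remove (T), we realize $X$ as a factor of a torus fixed component in a flag
variety of a larger group, for which (T) holds. We then descend the
embedding by the hyperbolic restriction of [Braden 2003].

We do not prove the sufficiency statement of Theorem D for exceptional
groups when (T) fails. That case of Problem B remains open.

\setcounter{section}{1}\setcounter{subsection}{0}
\section*{\S\,\,1.\quad General real reductive groups}

\subsection{Notations}

The group $\pi_0(P)$ is finite and abelian. By Frobenius reciprocity,
Problem B therefore asks for a non-zero linear form on $\cA_\cO$ that
transforms under $\fp$ by $d\xi$. As a $\fg$-module, $\cA_\cO$ is the sum
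of the modules attached to the components of $\cO$, and $P$ permutes these
transitively. So we may assume that $G_\C$ is semisimple and simply
connected. Then $G$ and $K_\C=G_\C^\theta$ are connected.

The derived group of $M_\C$ is also simply connected, so its group of real
points is connected. Hence $\pi_0(P)$ embeds into the component group of
the real points of the torus $M_\C/[M_\C,M_\C]$. It follows that every
character of $\pi_0(P)$ is the sign of a real character.

Put $d=\dim X$. We write $\cL_\lambda$ for the line bundle on $X$ attached
to a character $\lambda$, so that $\omega_X=\cL_\xi$. We use the same symbol
for its pull-back to $T^*X$. The Killing form $\langle\ ,\ \rangle$
identifies $\fg$ with $\fg^*$. Let $\mu:T^*X\to\fg$ be the moment map. The
set $\mu^{-1}(\bO)$ is a single $G_\C$-orbit and a finite cover of $\bO$.
Let $\Ex\subset T^*X$ be the closed set of points which are not isolated in
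their $\mu$-fibre.

Let $Z=K_\C\cdot\fq$, a closed orbit in $X$. Its conormal bundle is
\[
 \Lambda=K_\C\times_{K_\C\cap Q}(\fu\cap\fs).
\]
The associated variety of $\cA_\cO$ is $\mu(\Lambda)$. A nilpotent
$K_\C$-orbit in $\fs$ has half the dimension of the $G_\C$-orbit containing
it ([Kostant-Rallis 1971]). So $\cO$ is good if and only if the
Gelfand-Kirillov dimension $\Dim\cA_\cO$ equals $d$. In that case
\[
 \Omega=\Lambda\cap\mu^{-1}(\bO)\cong K_\C/H
\]
is a dense orbit in $\Lambda$.

\subsection{The involution $\tau$}

Let $z$ be the central element of $\fm$ with $\langle z,\cdot\rangle=d\xi$
on $\fp$. Then $z$ is real and lies in $\fs$. Its centralizer is $\fm$, and
its eigenvalues on $\fn$ are positive. Put
\[
 \cY=G_\C\times_{P_\C}\{(t,\eta)\mid t\in\C,\ \eta\in tz+\fn\}.
\]
We write points of $\cY$ as $(x,t,\eta)\in X\times\C\times\fg$. The fibre
$\cY_0$ over $t=0$ is $T^*X$. For $t\neq0$, the map $\eta$ identifies
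$\cY_t$ with $\Ad(G_\C)(tz)$.

Let $\widehat\cY$ be the normalization of the image of $(t,\eta)$. The map
$\cY\to\widehat\cY$ is proper and birational. Its exceptional set is $\Ex$,
which has codimension at least two in $\cY$. Over a smooth variety, such an
exceptional set would be a divisor. Hence $\cY^\circ=\cY\setminus\Ex$ is
identified with the smooth locus of $\widehat\cY$.

By Assumption A, $\theta$ acts on $X$, and $-z$ is conjugate to $z$. The
image of $(t,\eta)$ is therefore stable under the two commuting involutions
\[
 \iota(t,\eta)=(t,-\theta\eta),\qquad w(t,\eta)=(-t,\eta).
\]
They lift to $\widehat\cY$, and so act on $\cY^\circ$. For $t\ne0$, $w$
replaces $x$ by the opposite parabolic subalgebra whose Levi part is the
centralizer of $\eta$. By continuity from $t\neq0$, we have
\begin{equation}\label{iw}
 \iota w(x,t,\eta)=(\theta x,-t,-\theta\eta).
\end{equation}

We define $\tau$ to be the restriction of $w$ to $T^*X\setminus\Ex$. It
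commutes with $G_\C$ and satisfies $\mu\tau=\mu$. So $\tau=1$ as soon as
$\tau$ fixes one point of $\mu^{-1}(\bO)$.

\begin{lem}\label{gamma}
If $\tau=1$, then $\omega_X^2$ has a $G_\C$-invariant section $\gamma$ on
$T^*X$ whose zero set is $\Ex$.
\end{lem}

\begin{proof}
The Killing form pairs the nilradicals of opposite parabolic subalgebras.
This gives an invariant trivialization of $\omega_X\otimes w^*\omega_X$
over $t\neq0$. After multiplication by a power of $t$, it extends to a
trivialization on $\cY^\circ$. Its restriction to $t=0$ is a nowhere
vanishing section $\gamma$ of $\omega_X^2$ on $T^*X\setminus\Ex$.

Regard $\gamma$ as a rational section on $T^*X$. Its divisor is exceptional
for $T^*X\to\operatorname{Spec}\C[T^*X]$, and is relatively anti-ample. By
the negativity lemma ([Koll\'ar-Mori 1998], Lemma 3.39), this divisor is
effective. It has negative degree on each contracted curve, so its support
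contains $\Ex$.
\end{proof}

\subsection{The characteristic cycle of a degenerate principal series}

The determinant of the form $\langle\cdot,\theta\,\cdot\rangle$ on the
nilradical of $x$ defines a $K_\C$-invariant section $\Delta$ of
$\omega_X^{-2}$. The set $X_0=\{\Delta\neq0\}$ consists of the $x$ which
are opposite to $\theta x$. Such $x$ correspond bijectively to the elements
of $\fs\cap\Ad(G_\C)z$.

These elements form one $K_\C$-orbit. Indeed, each is conjugate under
$K_\C$ into a Cartan subspace ([Kostant-Rallis 1971]). Its eigenvalues are
real, so it is conjugate into a fixed closed positive chamber, where it
must equal $z$. Thus $X_0=K_\C/(K_\C\cap M_\C)$.

Let $j:X_0\to X$ be the inclusion. Let $L$ be the equivariant connection of
rank one on $X_0$ given by the character $\sgn(\nu\xi)$ of $\pi_0(P)$. Put
$\cM=j_*L$. Let $\cN$ be the irreducible $\mathcal D_X$-module obtained as
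the direct image of the structure sheaf of $Z$.

\begin{lem}\label{dual}
{\rm (1)} $\Hom_{\fg,K}(\cA_\cO,I(\nu))\cong\Hom_{\mathcal D_X}(\cM,\cN)$.

{\rm (2)} Every non-zero quotient of $\Gamma(X,\cM)$ has Gelfand-Kirillov
dimension $d$.
\end{lem}

\begin{proof}
Restriction to $G/P$ identifies $\Gamma(X,\cM)$ with
$\Ind_P^G(\sgn\nu\xi)$, the contragredient of $I(\nu)$. The contragredient
of $\cA_\cO$ is $\Gamma(X,\cN)$ ([Hecht et al.\ 1987], [Bratten 1997]).
Now (1) follows from the localization theorem and the surjectivity of
$U(\fg)\to\Gamma(X,\mathcal D_X)$ ([Borho-Brylinski 1982]).

Part (2) is dual to an observation of [Matumoto 2003]. Every non-zero
submodule of $I(\nu)$ pairs non-trivially with
$U(\fg)\otimes_{U(\fp)}\C_{\xi^{-1}}$, which is irreducible ([Vogan 1984]).
So it has the same annihilator as $I(\nu)$, and hence the same
Gelfand-Kirillov dimension.
\end{proof}

\begin{prop}\label{CC}
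On $T^*X\setminus\Ex$, the characteristic cycle of $\cM$ is the fixed locus
of $\iota$. This locus is smooth, and each component has multiplicity one.
\end{prop}

\begin{proof}
For $t\neq0$, the fixed locus of $\iota$ in $\cY_t$ is $\{\eta\in\fs\}$,
which is a section of $\cY_t$ over $X_0$. The variety $\cY_1$ is the bundle
of connections on $\omega_X^{\pm1}$. The condition $\eta\in\fk^\perp$ selects
the connection for which invariant sections, such as $\Delta$, are flat.

Trivialize $\omega_X$ locally, so that $\Delta$ becomes a function $f$ and
$\cY$ becomes $T^*X\times\C$. The fixed locus in $\cY_t$ is then the graph
of $\pm\frac t2\,d\log f$. We quote [Ginzburg 1986], Theorem 3.2: for a
regular connection of rank one on $\{f\ne0\}$, the characteristic cycle of
its direct image is the limit of these graphs as $t\to0$.

On $\cY^\circ$, the function $t$ is an $\iota$-invariant submersion. So the
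fixed locus of $\iota$ is smooth over the $t$-line, and the limit is its
reduced fibre at $t=0$.
\end{proof}

In particular, each constituent of $I(\nu)$ of Gelfand-Kirillov dimension
$d$ has multiplicity one.

\subsection{Necessary conditions}

Put $\lambda_k=\nu\xi^{2k+1}$. On $K_\C\cap M_\C$, the character $\lambda_0$
equals $\sgn(\nu\xi)$. So $L\otimes\cL_{\lambda_0}$ has a non-zero invariant
section $u_0$ on $X_0$. Then $u_k=u_0\Delta^{-k}$ is an invariant section of
$\cM\otimes\cL_{\lambda_k}$. Since $\cM$ is coherent, $u_k$ generates this
twisted $\mathcal D$-module for all large $k$.

The associated graded module of $\cN\otimes\cL_\lambda$, for the filtration
by order, is the line bundle
\[
 \cB_\lambda=\det(\text{normal bundle of }Z)\otimes\cL_\lambda
\]
pulled back to $\Lambda$. If $\cO$ is good, then $H$ acts on the fibre of
$\cB_{\lambda_k}$ by the character
\begin{equation}\label{char}
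 \lambda_k\cdot(\det\Ad|_{\fu\cap\fs})^{-1}
 =\xi^{2k}\cdot\nu\cdot\det\Ad|_{\fu\cap\fk}.
\end{equation}

\begin{thm}\label{nec}
We have $\dim\Hom_{\fg,K}(\cA_\cO,I(\nu))\leqslant1$. If equality holds,
then {\rm (a)}, {\rm (b)} and {\rm (c)} are satisfied.
\end{thm}

\begin{proof}
Let $\varphi:\cM\to\cN$ be non-zero, hence surjective. Lemma \ref{dual} (2)
gives (a). The orbit $\Omega$ lies in the characteristic variety of $\cM$.
By Proposition \ref{CC}, $\cN$ occurs only once in $\cM$, and $\iota$ fixes
$\Omega$ pointwise. By (\ref{iw}), $\iota w$ also fixes $\Omega$ pointwise.
This proves the bound on the dimension, and (b).

For large $k$, the section $\varphi(u_k)$ is non-zero and invariant. Its
symbol is a non-zero invariant section of $\cB_{\lambda_k}$. So (\ref{char})
is trivial on $H$ for all large $k$, which gives (c).
\end{proof}

\subsection{Construction of the embedding}

Let $\cO$ be good. A {\it boundary divisor} is an irreducible component $D$
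of $\Lambda\setminus\Omega$ with $\dim\mu(D)=d-1$. Since $K_\C$ has finitely
many nilpotent orbits in $\fs$, it has a dense orbit in each such $D$.

\medskip
{\bf Hypothesis (T)}\quad Let $D\subset\Ex$ be a boundary divisor, and let
$y$ be a point of its dense orbit. Then the stabilizer of $y$ in $K_\C$ acts
on the normal line $T_y\Lambda/T_yD$ through an infinite group.

\begin{thm}\label{suff}
If {\rm (a)}, {\rm (b)}, {\rm (c)} and {\rm (T)} hold, then $\cA_\cO$ embeds
into $I(\nu)$.
\end{thm}

\begin{proof}
By (c), $\cB_{\lambda_0}$ has a nowhere vanishing invariant section on
$\Omega$. Its product $v_0$ with $\gamma^k$ is such a section of
$\cB_{\lambda_k}$. We take $k$ so large that $u=u_k$ is a generator and that
$v_0$ is regular along each boundary divisor contained in $\Ex$. This is
possible by Lemma \ref{gamma}. Put $\lambda=\lambda_k$ and
$\cB=\cB_\lambda$. The section $v_0$ is unique up to a scalar, so it is
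homogeneous, say of degree $l_0$.

Let $\cE$ be the algebraic microlocalization of the differential operators
on $\cL_\lambda$ (see [Ginzburg 1986]). It is a sheaf on the conic Zariski
open subsets of $T^*X$. It has a complete filtration $(\cE_l)_{l\in\mathbb Z}$
whose graded pieces are the homogeneous regular functions. Let
$\widehat\cM=\cE u$ and $\widehat\cN$ be the microlocalizations of
$\cM\otimes\cL_\lambda$ and $\cN\otimes\cL_\lambda$. The graded pieces of the
complete filtration $(\widehat\cN_l)$ are the homogeneous sections of $\cB$.
Since $\cB$ is a line bundle, restriction of sections of $\widehat\cN$ to a
smaller non-empty open subset of $\Lambda$ is injective and preserves the
order.

\medskip
{\it Step 1. There is a homomorphism $\varphi:\widehat\cM\to\widehat\cN$ over
$\Omega$ such that $v=\varphi(u)$ is invariant and has symbol $v_0$.}

By (b), (\ref{iw}) and Proposition \ref{CC}, $\Omega$ lies in the support of
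$\widehat\cM$. Let $y_0=(\fq,e)\in\Omega$, and let $\zeta_1,\dots,\zeta_d$ span
a complement of $\fh=\operatorname{Lie}H$ in $\fk$. Their symbols have
independent differentials at $y_0$, so they generate the ideal of $\Omega$
near $y_0$. The symbol of an operator which kills $u$ vanishes on $\Omega$.
Repeated division by the $\zeta_i$, together with completeness, shows that
the annihilator of $u$ near $y_0$ is $\sum_i\cE\zeta_i$. So it is enough to
find an invariant $v$ with symbol $v_0$.

Let $\eta\in\fh$. The same division gives
\begin{equation}\label{rel}
 \eta=\sum_iA_i\zeta_i,\qquad A_i\in\cE_0.
\end{equation}
The symbol of $\eta$ has zero differential at $y_0$. Hence the symbols of the
$A_i$ vanish at $y_0$.

Suppose that we have an invariant $v$ modulo $\widehat\cN_l$, where $l<l_0$.
Its local lifts modulo $\widehat\cN_{l-1}$ form a torsor under the sections of
$\cB$ of degree $l$. Extend it to a torsor under all sections of $\cB$. We
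obtain a $K_\C\times\C^\times$-equivariant bundle of affine lines on $\Omega$.
The group $H$ acts on its fibre at $y_0$ by translations, through a
homomorphism $H\to\C$.

For a local lift $v'$, the differential of this homomorphism at $\eta$ is, up
to sign, the value at $y_0$ of the symbol of $\eta v'\in\widehat\cN_l$. Each
$\zeta_iv'$ lies in $\widehat\cN_l$, so this value is zero by (\ref{rel}).
The homomorphism is therefore trivial, and the invariant sections of our
bundle form an affine line. A $\C^\times$-fixed point of that line is an
invariant lift. Induction and completeness give $v$.

\medskip
{\it Step 2. The section $v$ extends over the generic point of each boundary
divisor $D$.}

Suppose that a section of $\widehat\cN$, defined off $D$, does not extend. By
completeness, there is a least $l$ such that it extends modulo
$\widehat\cN_l$. Locally it is then $v'+v''$, where $v'$ is regular and
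$v''\in\widehat\cN_l$ has a symbol with a pole along $D$, say of order
$b\geqslant1$. The polar part of that symbol does not depend on the choice of
$v'$.

First let $D\subset\Ex$, and apply this to $v$. The polar part is invariant,
so its leading coefficient is a non-zero invariant section of $\cB(bD)|_D$.
If $v_0$ vanishes to order $a\geqslant0$ along $D$, its leading coefficient is
a non-zero invariant section of $\cB(-aD)|_D$. So the stabilizer of a generic
point of $D$ acts trivially on the $(a+b)$-th power of the normal line. This
contradicts (T).

Now let $D\not\subset\Ex$, and work near its generic point. By Proposition
\ref{CC}, the characteristic cycle of $\cM$ is $\Lambda$ there, with
multiplicity one. The module $\cM$ underlies a mixed Hodge module, so it has a
good filtration whose associated graded module is Cohen-Macaulay
([Saito 1988], Lemme 5.1.13, and [Saito 1990]). That module is thus a line
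bundle on $\Lambda$. Let $u'$ be a section of $\widehat\cM$ whose symbol
generates it. Then $u'$ generates $\widehat\cM$. Moreover, every homogeneous
function vanishing on $\Lambda$ is the symbol of an operator killing $u'$.

Since $\Lambda$ is smooth and Lagrangian, we can choose such an operator $A$,
of order $o$, whose Hamiltonian vector field is transversal to $D$. If
$\varphi(u')$ does not extend, write it as $v'+v''$ as above. Then
$Av''\in\widehat\cN_{l+o-1}$ has a symbol with a pole of order $b+1$. But
$Av''=-Av'$ is regular. So $\varphi(u')$ extends, and therefore so does $v$.

\medskip
{\it Step 3. Globalization.}

By Step 2 and invariance, $v$ is defined on $\Omega$ and on the dense orbits
of all boundary divisors. The rest of $\Lambda$ is closed, and its image
$\Sigma$ under $\mu$ has dimension at most $d-2$. Put
$U=\Lambda\setminus\mu^{-1}(\Sigma)$. A differential operator which kills $u$
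kills $v$ over $\Omega$, hence over $U$. So $u\mapsto v$ defines a non-zero
homomorphism from $\cM\otimes\cL_\lambda$ to the direct image on $X$ of
$\widehat\cN|_U$.

Remove the twist by $\cL_\lambda$ and take global sections. Since $\cM$ is
generated by its global sections, we obtain a non-zero $\fg$-homomorphism
$\Gamma(X,\cM)\to\widetilde W$. Here $\widetilde W$ is a filtered module which
contains $W=\Gamma(X,\cN)$, and $\gr\widetilde W\subset\Gamma(U,\cB_1)$.

We have $\cB_1=\omega_\Lambda\otimes\omega_Z^{-1}$, and $\omega_Z^{-1}$ is
ample relative to $\mu$. The relative Kodaira vanishing theorem gives
$H^1(\Lambda,\cB_1)=0$. Hence $\gr W=\Gamma(\Lambda,\cB_1)$.

The sheaf $\mu_*\cB_1$ is torsion free on $\mu(\Lambda)$, in which $\Sigma$
has codimension at least two. So $\Gamma(U,\cB_1)$ is finitely generated over
$S(\fg)$ ([Grothendieck 1965], 5.11.1). Its quotient by
$\Gamma(\Lambda,\cB_1)$ is supported on $\Sigma$. It follows that
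$\Dim\widetilde W/W\leqslant d-2$. By Lemma \ref{dual} (2), the image of
$\Gamma(X,\cM)$ lies in $W$. Lemma \ref{dual} (1) completes the proof.
\end{proof}

\begin{cor}
The socle of $I(\nu)$ is multiplicity free. If $\tau=1$ and every good orbit
satisfies {\rm (c)} and {\rm (T)}, then
\[
 \operatorname{Socle}I(\nu)=\bigoplus_{\cO\ \mathrm{good}}\cA_\cO,
 \qquad \Dim\bigl(I(\nu)/\operatorname{Socle}I(\nu)\bigr)<d.
\]
\end{cor}

\begin{proof}
The first claim follows from Lemma \ref{dual} (2) and Proposition \ref{CC}.
Let $\tau=1$. By (\ref{iw}), the fixed locus of $\iota$ in $\mu^{-1}(\bO)$ is
the disjoint union of the sets $\Omega$ attached to the good orbits. So the
submodules given by Theorem \ref{suff} exhaust the constituents of
Gelfand-Kirillov dimension $d$.
\end{proof}

{\it Remark}\quad Hypothesis (T) cannot be dropped from Theorem \ref{suff}.
For the Borel subgroup of $\SL(3,\R)$, the group $H$ is trivial and (a), (b),
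(c) hold for all four characters of $\pi_0(P)$. But one of the four principal
series is irreducible, by the parity criterion of [Speh-Vogan 1980]. This is
why Theorem D asserts the existence of a suitable character, and does not
allow every character satisfying (c).

\subsection{Restriction to the fixed points of a torus}

Let $T\subset K_\C$ be a one-dimensional torus which fixes $\fq$. Let $X'$ and
$Z'$ be the components of $X^T$ and $Z^T$ through $\fq$. Let $\cM'$ be the
direct image on $X'$ of the restriction of $L$ to $X'\cap X_0$. Let $\cN'$ be
the irreducible $\mathcal D_{X'}$-module attached to $Z'$.

\begin{prop}\label{descent}
Assume that $X'\cap X_0\ne\emptyset$, and that $T$ fixes a point $y=(\fq,e')$
of $\Lambda\setminus\Ex$. If $\Hom(\cM,\cN)\neq0$, then
$\Hom(\cM',\cN')\neq0$.
\end{prop}

\begin{proof}
We pass to perverse sheaves by the Riemann-Hilbert correspondence. Let
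$\varphi:\cM\to\cN$ be a surjection, with kernel $\cK$. By Proposition
\ref{CC}, $y$ is not in the singular support of $\cK$.

Let $i:X^+\to X$ be the attracting set of $X'$, and let $\rho:X^+\to X'$ be the
limit map, a bundle of affine spaces. Put $\Phi=R\rho_*\,i^!$. The invariant
section $\Delta$ is not identically zero on $X'$. So $T$ acts trivially on the
fibres of $\omega_X^{-2}$ over $X'$. In an equivariant local trivialization,
$\Delta$ is thus a $T$-invariant function. Hence
\[
 X^+\cap X_0=\rho^{-1}(X'\cap X_0).
\]
By base change, $\Phi\cM$ is a shift of $\cM'$. Since $Z$ is smooth, $\Phi\cN$
is a sum of shifted constant sheaves on the components of $Z\cap X'$. So
$\Phi\varphi$ gives a morphism $\varphi'$ from a shift of $\cM'$ to a shift of
$\cN'$.

Identify the open cell centred at $\fq$ with the opposite nilradical $\fu^-$.
In this chart, $T$ acts linearly and $Z$ is $\fu^-\cap\fk$. The linear function
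$f=\langle e',\cdot\rangle$ is $T$-invariant and vanishes on $Z$. Its
differential at $\fq$ is $y$. So the vanishing cycles $\phi_f\cK$ are zero near
$\fq$.

We quote [Nakajima 2017], Proposition 5.4.1 (see also [Richarz 2016]): on
$T$-equivariant complexes, $\Phi$ commutes with the vanishing cycle functor of
a $T$-invariant function. Put $f'=f|_{X'}$. It follows that $\phi_{f'}\Phi\cK=0$
near $\fq$, so that $\phi_{f'}(\varphi')$ is an isomorphism near $\fq$. Its
target is non-zero, since $f'$ vanishes on $Z'$. The functor $\phi_{f'}$
preserves perversity. Hence the two shifts agree, and $\varphi'$ is a non-zero
morphism $\cM'\to\cN'$.
\end{proof}

\setcounter{section}{2}\setcounter{subsection}{0}
\section*{\S\,\,2.\quad Hypothesis (T) for classical groups}

\subsection{Slices}

Let $y$ lie in the dense orbit of a boundary divisor $D$. Complete
$e_1=\mu(y)$ to an $\mathfrak{sl}_2$-triple $(e_1,h,f)$ with $h\in\fk$ and
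$f\in\fs$. Let $T$ be a maximal torus of the centralizer of this triple in
$K_\C$. The orbit $\Ad(G_\C)e_1$ has codimension two in $\overline\bO$.

\begin{lem}\label{slice}
If $T$ fixes no point of $\bO\cap(e_1+\fg^f)$, then $T$ fixes $y$ and acts
non-trivially on $T_y\Lambda/T_yD$.
\end{lem}

\begin{proof}
The fibre of $D$ over $e_1$ is finite, so $T$ fixes $y$. Since
$\fs=[\fk,e_1]\oplus\fs^f$, the set $\Lambda\cap\mu^{-1}(e_1+\fs^f)$ is, near
$y$, a smooth $T$-stable curve transversal to $D$. If $T$ acted trivially on its
tangent line, it would fix this curve pointwise. But the points of the curve
near $y$, other than $y$, lie in $\Omega$.
\end{proof}

\subsection{Verification of (T)}

For a partition $(c_1\geqslant c_2\geqslant\cdots)$, continued by zeros, we call
the differences $c_j-c_{j+1}$ its {\it gaps}.

\begin{prop}\label{T}
Hypothesis {\rm (T)} holds for all good orbits in each of the following cases.

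{\rm (1)} $G$ is a complex group or $\SL(n,\mathbb H)$.

{\rm (2)} $G$ is locally isomorphic to $\mathrm{SU}(p,q)$, $\Sp(p,q)$ or
$\SO^*(2n)$.

{\rm (3)} $G$ is locally isomorphic to $\Sp(2n,\R)$ or $\SO(p,q)$, and the
Jordan type of $\bO$ has no gap larger than $3$.
\end{prop}

\begin{proof}
In case (1), all nilpotent $K_\C$-orbits in $\fs$ have even dimension. So there
is no boundary divisor.

In the other cases, let $V$ be the standard representation, and suppose that
$e_2\in\bO\cap(e_1+\fg^f)$ is fixed by $T$. Suppose that a weight space of $T$
in $V$ is a single Jordan block of $e_1$. On it, $e_2$ is a nilpotent element of
the Slodowy slice at a regular nilpotent element of $\mathfrak{gl}$. Hence
$e_2=e_1$ on that weight space.

We use the description of centralizers by signed Young diagrams
([Collingwood-McGovern 1993], Chapter 9). In case (2), every weight space is a
single block. So $e_2=e_1$, which is impossible.

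In case (3), write $V=\bigoplus_\ell V_\ell\otimes M_\ell$ under the triple,
with $\dim V_\ell=\ell$. If $M_\ell$ is symplectic, all blocks of length $\ell$
are weight spaces of $T$. If $M_\ell$ is orthogonal, all but at most two are. So
the multiplicity of $\ell$ in $e_1$ exceeds that in $e_2$ by at most $0$ and $2$,
respectively.

We now quote the list of degenerations of codimension two from
[Kraft-Procesi 1982]. After common leading rows and columns are erased, the two
Jordan types form one of the pairs
\begin{gather*}
 (2)>(1,1)\ \text{in }\mathfrak{sp}_2,\qquad (2a+2)>(2a,2),\qquad
 (2a+1)>(2a-1,1,1),\\
 (2a+1,2a+1)>(2a,2a,2),\qquad (2a,2a)>(2a-1,2a-1,1,1),
\end{gather*}
where $a\geqslant1$. The Jordan type of $\bO$ has a gap at least as large as the
last part of the left-hand partition. So only
\[
 (2)>(1,1),\qquad(3)>(1^3),\qquad(3,3)>(2^3),\qquad(2,2)>(1^4)
\]
can occur. In the first, the multiplicity of some $\ell$ with $M_\ell$ symplectic
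increases by $2$. In the others, some multiplicity increases by at least $3$.
So $e_2$ does not exist, and Lemma \ref{slice} applies.
\end{proof}

\setcounter{section}{3}\setcounter{subsection}{0}
\section*{\S\,\,3.\quad $\Sp(2n,\R)$ and $\SO(p,q)$}

\subsection{Richardson elements}

We use the notation of Theorem E, and replace $\SO(p,q)$ by its spin cover. The
involution $\theta$ comes from an involution of the standard representation $V$,
also written $\theta$, with eigenspaces $V^\pm$. Its eigenvalues alternate along
each Jordan block, or {\it row}, of a nilpotent element of $\fs$. The {\it sign}
of a row is the eigenvalue on its intersection with the kernel. The
{\it reflection} in a non-degenerate row is $-1$ on that row and $1$ on its
orthogonal complement.

For $j\geqslant1$, put
\[
 J_j=\{i\mid k_i\geqslant j\},\qquad
 \epsilon_j=\begin{cases}1&(j\leqslant m),\\0&(j>m),\end{cases}\qquad
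 \ell_j=2|J_j|+\epsilon_j.
\]
Call $j$ {\it single} if $j>m$ in the symplectic case, or $j\leqslant m$ in the
orthogonal case. Group the remaining indices into consecutive pairs $(j,j+1)$,
starting from the smallest. The {\it excess} of a pair is
$s=|J_j\setminus J_{j+1}|$, the number of $k_i$ equal to $j$. Call the pair
{\it equal} if $s=0$ and {\it unequal} otherwise. Condition (b$'$) says that
every excess is even.

The Jordan type $(c_j)$ of $\bO$ is the collapse of $(\ell_j)$
([Hesselink 1978]; [Collingwood-McGovern 1993], 7.3). Explicitly, $c_j=\ell_j$,
except that an unequal pair has
\begin{equation}\label{collapse}
 (c_j,c_{j+1})=(\ell_j-1,\ \ell_{j+1}+1).
\end{equation}

To each single index and each pair, we attach a {\it piece}. This is a space of
dimension $\sum\ell_j$, with a form of the same kind as $V$ and an isotropic
flag. The $i$-th step of the flag has dimension equal to the number of indices
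$j$ of the piece with $i\in J_j$. Choose a Richardson element for the flag in
each piece. By (\ref{collapse}), applied to the pieces, their direct sum has
Jordan type $(c_j)$. Since $\mu^{-1}(\bO)$ is one orbit, each of its points is
such a direct sum.

On a single piece or an equal pair, the element is also Richardson for the
general linear group. So it determines the flag, which is
\begin{equation}\label{flag}
 F_i=\ker e^{\,|J_j\cap\{1,\dots,i\}|}.
\end{equation}

\begin{lem}\label{tau}
{\rm (1)} On an unequal pair, the reflection in either row changes the flag.

{\rm (2)} Conditions {\rm (b)} and {\rm (b$'$)} are equivalent.

{\rm (3)} Under {\rm (b$'$)}, the two rows of an unequal pair have opposite signs
at every point of $\Omega$.
\end{lem}

\begin{proof}
Consider a point $(x,t,\eta)$ of the family $\cY$ for an unequal piece $V'$. We
attach to it an orthogonal space $U$ and a maximal isotropic subspace $U_+$. In
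the orthogonal case, put $U=V'$ and $U_+=F_r$. In the symplectic case, suppose
that $\dim\ker\eta=2$; this holds if $t\neq0$ or if $\eta$ is Richardson. Put
$U=V'/\ker\eta$, with the form $(v,\eta v')$, and $U_+=F_r^\perp/\ker\eta$. In
both cases,
\[
 \dim U_+=|J_j|+|J_{j+1}|\equiv s\pmod 2.
\]

For a Richardson element, $U$ is a sum of two rows of odd length. A reflection in
a row has determinant $-1$ on $U$, so it changes the family of $U_+$. This proves
(1). The component group of the centralizer in the isometry group of $V'$ is
generated by the two reflections, whose product is $-1$. So there are exactly two
flags over the element, and the family of $U_+$ distinguishes them.

To compute $\tau$, split the flag compatibly with the pieces. Let $z$ denote the
corresponding conjugate of the element in 1.2, and take the curve $(x,t,tz+e)$.
Its image under $w$, and the limit of that image at $t=0$, can be computed on
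each piece separately. On a single piece or an equal pair, the limit is the
original flag, by uniqueness. On an unequal pair, $w$ replaces $U_+$ by a
complementary subspace for $t\ne0$. Complementary maximal isotropic subspaces lie
in the same family exactly when their dimension is even. This proves (2).

At a point of $\Omega$, $\theta$ preserves $U_+$, so it has determinant $1$ on
$U$. On a row of length $2a+1$ and sign $\sigma$, its determinant is
$(-1)^a\sigma$. The two values of $a$ differ by $s-1$, which is odd. This proves
(3).
\end{proof}

In (3), and below, we take the pieces compatible with an
$\mathfrak{sl}_2$-triple $(e,h,f)$ with $h\in\fk$ and $f\in\fs$. This is possible
because all triples through $e$ are conjugate under a connected subgroup of the
centralizer of $e$, and such a subgroup fixes the flag.

\subsection{The character condition}

Assume (a) and (b$'$). Write $V=\bigoplus_\ell V_\ell\otimes M_\ell$ under the
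triple, and split $M_\ell=M_\ell^+\oplus M_\ell^-$ according to the signs of the
rows. A {\it class} is the set of all single indices with a given $\ell_j$. The
set $J_j$, and hence $n_j$, is constant on a class. Each row length in an unequal
pair occurs only once in $(c_j)$.

Let $\widehat H$ be the stabilizer of $e$ and the flag, in the group of
isometries of $V$ which commute with $\theta$. By (\ref{flag}) and Lemma
\ref{tau} (1), its reductive part is
\begin{equation}\label{H}
 \prod_{\text{classes}}\bigl(\mathrm O(M_\ell^+)\times\mathrm O(M_\ell^-)\bigr)
 \times\prod_{\ell\text{ from equal pairs}}\GL(M_\ell^+)
 \times\prod_{\text{unequal pairs}}\{\pm1\}.
\end{equation}
In the symplectic case $H=\widehat H$. In the orthogonal case, $H$ maps onto the
common kernel of $\det_V$ and $\det_{V^+}$ in $\widehat H$.

\begin{lem}\label{c}
Assume {\rm (a)} and {\rm (b$'$)}. Then {\rm (c)} holds for some real $\nu$ if and
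only if {\rm (c$'$)} holds.
\end{lem}

\begin{proof}
Let $\alpha_i$ and $\beta_i$ be the determinants on the two $\theta$-eigenspaces
of $F_i/F_{i-1}$, whose dimensions we denote by $p_i$ and $q_i$. Then
$\nu_i=\alpha_i\beta_i$ is the restriction of a real character. Summing the roots
in $\fu\cap\fk$, we find that $\det\Ad|_{\fu\cap\fk}$ agrees on $H$ with the
following character of $\widehat H$:
\[
 \psi=\psi_0\prod_i\alpha_i^{a_i}\beta_i^{b_i}.
\]
In the symplectic case, $\psi_0$ is a power of the determinant on the positive
part of $F_r^\perp/F_r$, and $(a_i,b_i)\equiv(n-p_i,n-q_i)$ modulo $2$. In the
orthogonal case, $\psi_0=1$ and $(a_i,b_i)\equiv(p-p_i-1,q-q_i-1)$. In both cases,
\begin{equation}\label{parity}
 a_i+b_i\equiv k_i-m\pmod2.
\end{equation}

{\it The identity component.} The characters $\nu_i$ are trivial on the identity
component of $\widehat H$. We show the same for $\psi$. This is clear on the
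orthogonal factors of (\ref{H}). For a factor $\GL(M_\ell^+)$, let $\zeta$ act as
$\pm1$ on $M_\ell^\pm$. We must prove $\tr(\zeta|\fu\cap\fk)=0$.

Since $\zeta$ lies in $\mathfrak{sp}(M_\ell)\subset\fq\cap\fg^e$, it has trace
zero on $\fu$ and on $\fg^e$. It also has trace zero on $\fk$. The tangent space
$\fk/\fh$ of $\Omega$ is an extension of $(\fu\cap\fk)^*$ by $\fu\cap\fs$, and
$\fh=\fk^e$. Hence
\[
 4\tr(\zeta|\fu\cap\fk)=2\tr(\zeta|\fh)=\tr(\zeta\theta|\fg^e).
\]

Decompose $\fg^e\subset V\otimes V$. The summands built from the symmetric or
exterior square of $M_\ell$ contribute zero, since $\zeta$ and $\theta$ have trace
zero on $M_\ell$. For $\ell'\neq\ell$, the space $(V_\ell\otimes V_{\ell'})^e$ has
dimension $\min(\ell,\ell')$, and $\theta$ acts on its weight vectors with
alternating signs. So the trace is a multiple of
\[
 \sum_{\ell'\ne\ell,\ \min(\ell,\ell')\ \mathrm{odd}}
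 \bigl(\dim M_{\ell'}^+-\dim M_{\ell'}^-\bigr).
\]
If $\ell'$ comes from equal pairs, its term is zero. If $\ell'$ comes from a class,
then $\min(\ell,\ell')$ is even. The two rows of an unequal pair have lengths of
the same parity and on the same side of $\ell$. They cancel by Lemma \ref{tau} (3).
So the sum is zero.

{\it The component group.} It is generated by the reflections in single rows and
the elements $-1$ of the unequal pairs. Let $g_+$ and $g_-$ be reflections in rows
of opposite signs in the class of $j$. These rows meet $F_i/F_{i-1}$ exactly when
$i\in J_j$, and then in opposite $\theta$-eigenspaces. By (\ref{parity}),
\[
 \psi(g_+g_-)=(-1)^{n_j},\qquad \nu_i(g_+g_-)=1.
\]
In the orthogonal case, we also have $\det_V(g_+g_-)=1$ and
$\det_{V^+}(g_+g_-)=-1$.

In the symplectic case, all real characters are products of powers of the $\nu_i$.
So (c) implies (c$'$). In the orthogonal case, suppose there are two mixed classes.
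Then $m\geqslant4$, so all real characters are again such products. The product of
the four reflections comes from $H$, and evaluating (c) on it gives (c$'$).

Conversely, assume (c$'$). In the orthogonal case, multiply $\psi$ by $\det_{V^+}$
if necessary. We may then suppose that $\psi$ has the same value on all reflections
of any one class.

We now correct $\psi$ on the classes and unequal pairs, starting from the shortest
rows. For an unequal pair $(j,j+1)$, or a class with last index $j$, choose $i$ with
$k_i=j$. Then $\nu_i$ is $-1$ on the generators of that pair or class, and is trivial
on those belonging to shorter rows. Such an $i$ exists, except possibly for the class
ending at $j=m$ in the orthogonal case. There $\det_V$ has the same two properties.
Thus $\psi$ is a product of the $\nu_i$ and of characters trivial on $H$, which
proves (c).
\end{proof}

\subsection{Enlarging the group}

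\begin{thm}\label{main}
Let $G$ be $\Sp(2n,\R)$ or $\SO(p,q)$, and let $\cO$ satisfy Assumption A. Then
$\cA_\cO$ embeds into $\Ind_P^G(\xi\otimes\chi)$ for some character $\chi$ of
$\pi_0(P)$ if and only if {\rm (a)}, {\rm (b$'$)} and {\rm (c$'$)} hold.
\end{thm}

\begin{proof}
Necessity follows from Theorem \ref{nec} and Lemmas \ref{tau} and \ref{c}. We prove
sufficiency, for all groups of the given kind at once, by induction on
\[
 \kappa=\sum_j\max(c_j-c_{j+1}-3,\ 0).
\]
If $\kappa=0$, we apply Proposition \ref{T} (3) and Theorem \ref{suff}.

Suppose that $c_j-c_{j+1}\geqslant4$. We choose a set $J$ with
$J_{j+1}\subset J\subset J_j$ as follows.

{\it Case 1.} The indices $j$ and $j+1$ do not form a pair. Then
$\ell_j-\ell_{j+1}\geqslant2$, so $J_j\neq J_{j+1}$. Take $|J\setminus J_{j+1}|=1$.

{\it Case 2.} They form a pair. Its excess $s$ is even, and $2s-2\geqslant4$. So
$s\geqslant4$. Take $|J\setminus J_{j+1}|=2$.

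Put $\ell=2|J|+\epsilon_{j+1}$. In both cases, $c_j>\ell>c_{j+1}$.

\medskip
{\it The larger group.} Let $W$ be a space with a form and an involution of the same
kind as $V$. We take it to carry a nilpotent element $e_W$, anticommuting with
$\theta$, which has two rows of length $\ell$. If the multiplicity space of these rows
is orthogonal, we give them the same sign. If it is symplectic, they necessarily have
opposite signs. In either case, a one-dimensional torus $T$ of isometries commutes
with $\theta$ and $e_W$. Its two weight spaces $W_1$ and $W_1^*$ are Jordan blocks of
length $\ell$. Put
\[
 \widetilde V=V\oplus W,\qquad e'=e\oplus e_W,\qquad
 \widetilde F_i=F_i\oplus\ker e_W^{\,|J\cap\{1,\dots,i\}|}.
\]
We mark all objects attached to $\widetilde V$ and this $\theta$-stable flag with a
tilde. The flag and $e'$ define a $T$-fixed point $y\in\widetilde\Lambda$.

The component of $\widetilde X^T$ through this flag is $X\times X_1$, where $X_1$ is the
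variety of complete flags in $W_1$. The dimensions of the $\theta$-eigenspaces in $W_1$
differ by at most one. So some flag in $X_1$ is opposite to its image under $\theta$.
Hence $X\times X_1$ meets $\widetilde X_0$. In particular, by the argument in 1.3,
$\widetilde X$ contains a real parabolic subalgebra.

We have $\widetilde k_i=k_i+2$ for $i\in J$, and $\widetilde k_i=k_i$ otherwise. Also
$\widetilde m=m+2\epsilon_{j+1}$. So the sequence of data $(J_j,\epsilon_j)$ changes by
the insertion of two copies of $(J,\epsilon_{j+1})$ after position $j$. The parities of
all $k_i-m$ are unchanged. We claim that $y\notin\widetilde\Ex$, that the larger orbit
satisfies (a), (b$'$) and (c$'$), and that $\widetilde\kappa<\kappa$.

\medskip
In Case 1, the two new indices form either an equal pair or a new class. By
(\ref{collapse}), the Jordan type of $\widetilde\bO$ is $(c_j)$ with $(\ell,\ell)$
inserted. So $e'$ is Richardson, and $y\in\widetilde\Omega$. No positive excess has
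changed, and a new class is not mixed. The large gap has been divided into two positive
gaps, so $\widetilde\kappa<\kappa$.

In Case 2, the pair of excess $s$ is replaced by pairs of excesses $s-2$ and $2$. So
(b$'$) still holds. The Jordan type of $\widetilde\bO$ is $(c_j)$ with $(\ell+1,\ell-1)$
inserted. The gap $2s-2$ is replaced by $2s-6$, $2$ and $2$, so $\widetilde\kappa<\kappa$.

Here the multiplicity space of $W$ is symplectic, and its isometry group $\SL(2,\C)$
centralizes $e'$. For a non-zero nilpotent $e_0\in\mathfrak{sl}_2$, the element $e'+e_0$
has the rows of $e$ and two rows of lengths $\ell\pm1$. So it lies in $\widetilde\bO$.
By [Kraft-Procesi 1982], the Slodowy slice at $e'$ meets the closure of $\widetilde\bO$
in a surface of type $A_1$. That surface is therefore
\[
 S=e'+\{\text{nilpotent elements of }\mathfrak{sl}_2\}\cong\C^2/\{\pm1\}.
\]

The element $-1\in\SL(2,\C)$ is the product of the reflections in the rows of lengths
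$\ell+1$ and $\ell-1$. These rows belong to different unequal pairs. By Lemma \ref{tau}
(1), this element moves every flag over $e'+e_0$. So the preimage of $S\setminus\{e'\}$
in $T^*\widetilde X$ is a disjoint union of copies of $\C^2\setminus\{0\}$. The preimage
of $S$ in the normal variety $Y=\operatorname{Spec}\C[T^*\widetilde X]$ is then a disjoint
union of copies of $\C^2$. Since $S$ is a transversal slice, $Y$ is smooth over $e'$. The
resolution $T^*\widetilde X\to Y$ is crepant, so it is an isomorphism over the smooth
locus. Hence $y\notin\widetilde\Ex$.

It follows that $\mu$ is generically finite on $\widetilde\Lambda$, which is (a). The
dense orbit in $\mu(\widetilde\Lambda)$ has $e'$ in its closure. So it meets $S$, in a
point $e'+e_0$ with $e_0\in\widetilde\fs$. Its signed Young diagram is thus that of $e$,
with two rows added. The added rows are not single, so (c$'$) still holds. This proves
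the claim.

\medskip
{\it Descent.} By the induction hypothesis and Lemma \ref{dual}, there is a non-zero
homomorphism $\widetilde\cM\to\widetilde\cN$, for a suitable $\widetilde L$. Proposition
\ref{descent} gives a non-zero homomorphism $\cM'\to\cN'$ on $X\times X_1$.

The intersection of $X\times X_1$ with $\widetilde X_0$ is the product of the two open
orbits. The restriction of $\widetilde L$ to it has rank one, so it is an exterior product
$L\boxtimes L_1$, with $L$ equivariant under $K_\C$. Likewise, $Z'$ is the product of $Z$
and a closed orbit in $X_1$. By the K\"unneth formula, $\Hom(j_*L,\cN)\neq0$. The
connection $L$ is given by a character of $\pi_0(K_\C\cap M_\C)=\pi_0(P)$. Lemma
\ref{dual} (1) now yields the required embedding.
\end{proof}

\begin{cor}
Suppose that all simple factors of $\fg$ are classical. Then $\cA_\cO$ embeds into some
$I(\nu)$ if and only if {\rm (a)} and {\rm (b)} hold and {\rm (c)} holds for some real
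character.
\end{cor}

\begin{proof}
Necessity is Theorem \ref{nec}. For sufficiency, we may assume that $G$ is simple. For
$\SL(n,\R)$, the embedding always exists, by [Matumoto 2003], Theorem 3.2.1, and 1.1. For
$\Sp(2n,\R)$ and the spin groups $\mathrm{Spin}(p,q)$, we use Lemmas \ref{tau} and \ref{c}
and Theorem \ref{main}. The remaining groups are covered by Proposition \ref{T} (1), (2)
and Theorem \ref{suff}.
\end{proof}

\subsection*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

{\sf [Borho-Brylinski 1982]} W.\ Borho and J.-L.\ Brylinski, Differential operators on
homogeneous spaces I, {\it Invent.\ Math.}\ {\bf 69} (1982), 437--476.

{\sf [Braden 2003]} T.\ Braden, Hyperbolic localization of intersection cohomology,
{\it Transform.\ Groups} {\bf 8} (2003), 209--216.

{\sf [Bratten 1997]} T.\ Bratten, Realizing representations on generalized flag manifolds,
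{\it Compositio Math.}\ {\bf 106} (1997), 283--319.

{\sf [Collingwood-McGovern 1993]} D.\ H.\ Collingwood and W.\ M.\ McGovern, Nilpotent orbits
in semisimple Lie algebras, Van Nostrand Reinhold, 1993.

{\sf [Ginzburg 1986]} V.\ Ginzburg, Characteristic varieties and vanishing cycles,
{\it Invent.\ Math.}\ {\bf 84} (1986), 327--402.

{\sf [Grothendieck 1965]} A.\ Grothendieck, \'El\'ements de g\'eom\'etrie alg\'ebrique IV,
seconde partie, {\it Publ.\ Math.\ IH\'ES} {\bf 24} (1965).

{\sf [Gyoja 1991]} A.\ Gyoja, Theory of prehomogeneous vector spaces without regularity
condition, {\it Publ.\ RIMS} {\bf 27} (1991), 861--922.

{\sf [Hecht et al.\ 1987]} H.\ Hecht, D.\ Mili\v ci\'c, W.\ Schmid and J.\ A.\ Wolf,
Localization and standard modules for real semisimple Lie groups I, {\it Invent.\ Math.}\
{\bf 90} (1987), 297--332.

{\sf [Hesselink 1978]} W.\ H.\ Hesselink, Polarizations in the classical groups,
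{\it Math.\ Z.}\ {\bf 160} (1978), 217--234.

{\sf [Koll\'ar-Mori 1998]} J.\ Koll\'ar and S.\ Mori, Birational geometry of algebraic
varieties, Cambridge University Press, 1998.

{\sf [Kostant-Rallis 1971]} B.\ Kostant and S.\ Rallis, Orbits and representations associated
with symmetric spaces, {\it Amer.\ J.\ Math.}\ {\bf 93} (1971), 753--809.

{\sf [Kraft-Procesi 1982]} H.\ Kraft and C.\ Procesi, On the geometry of conjugacy classes in
classical groups, {\it Comment.\ Math.\ Helv.}\ {\bf 57} (1982), 539--602.

{\sf [Losev-Yu 2023]} I.\ Losev and S.\ Yu, On Harish-Chandra modules over quantizations of
nilpotent orbits, arXiv:2309.11191.

{\sf [Matumoto 2003]} H.\ Matumoto, The edge-of-wedge type embeddings of derived functor
modules for the type A classical groups, arXiv:math/0305329.

{\sf [Matumoto-Trapa 2007]} H.\ Matumoto and P.\ E.\ Trapa, Derived functor modules arising as
large irreducible constituents of degenerate principal series, {\it Compositio Math.}\
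{\bf 143} (2007), 222--256.

{\sf [Nakajima 2017]} H.\ Nakajima, Lectures on perverse sheaves on instanton moduli spaces,
in: Geometry of moduli spaces and representation theory, IAS/Park City Math.\ Ser.\ 24,
Amer.\ Math.\ Soc., 2017.

{\sf [Namikawa 2010]} Y.\ Namikawa, Poisson deformations of affine symplectic varieties II,
{\it Kyoto J.\ Math.}\ {\bf 50} (2010), 727--752.

{\sf [Richarz 2016]} T.\ Richarz, Spaces with $\mathbb G_m$-action, hyperbolic localization and
nearby cycles, arXiv:1611.01669.

{\sf [Sahi 1995]} S.\ Sahi, Jordan algebras and degenerate principal series,
{\it J.\ Reine Angew.\ Math.}\ {\bf 462} (1995), 1--18.

{\sf [Saito 1988]} M.\ Saito, Modules de Hodge polarisables, {\it Publ.\ RIMS} {\bf 24} (1988),
849--995.

{\sf [Saito 1990]} M.\ Saito, Mixed Hodge modules, {\it Publ.\ RIMS} {\bf 26} (1990), 221--333.

{\sf [Speh-Vogan 1980]} B.\ Speh and D.\ A.\ Vogan Jr., Reducibility of generalized principal
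series representations, {\it Acta Math.}\ {\bf 145} (1980), 227--299.

{\sf [Vogan 1984]} D.\ A.\ Vogan Jr., Unitarizability of certain series of representations,
{\it Ann.\ of Math.}\ {\bf 120} (1984), 141--187.

{\sf [Wong 1993]} H.\ Wong, Dolbeault cohomologies and Zuckerman modules,
{\it Contemp.\ Math.}\ {\bf 154} (1993), 217--223.

{\sf [Zhang 1995]} G.\ Zhang, Jordan algebras and generalized principal series representations,
{\it Math.\ Ann.}\ {\bf 302} (1995), 773--786.
\par}

\end{document}
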